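\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[parfill]{parskip}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Extinction of sign-changing solutions]{Sharp extinction rates for sign-changing solutions of critical fast diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $s\in(0,1]$, $N>2s$ and $m=\frac{N-2s}{N+2s}$. We study the extinction of solutions to $\partial_tu+(-\Delta)^s(|u|^{m-1}u)=0$ on $\R^N$ without a sign condition. For $s=1$ we classify all radial solutions with datum in $\dot H^{-1}$. Each of them vanishes as a tower of $k\ge1$ Aubin--Talenti bubbles with alternating signs and explicit scales, and
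\[
\|u(t)\|_{L^\infty}\sim C\,(T_*-t)^{\frac{N+2s}{4s}}\,|\log(T_*-t)|^{\frac{(k-1)(N+2s)}{2(N-2s)}} .
\]
For $s<1$ the same holds for radial solutions which approach a sum of concentric bubbles along one sequence of times. Every $k$ occurs, for every $s$. Without symmetry, and for all $s$, we prove that every solution resolves into stationary states, we find the optimal rate of convergence to non-degenerate sign-changing states, and we classify all solutions up to, and slightly beyond, the energy of two bubbles. This addresses a problem posed by K\"onig and Yu.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Radial solutions}
Let $s\in(0,1]$ and $N>2s$. We consider real-valued solutions of the critical \emph{(fractional) fast diffusion equation}
\begin{equation}\label{fde}
\begin{cases}
\partial_tu+(-\Delta)^s(|u|^{m-1}u)=0, & t>0,\ x\in\R^N,\\
u(0,\cdot)=u_0,
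\end{cases}
\qquad m=\frac{N-2s}{N+2s}.
\end{equation}
Every nonzero datum in $\dot H^{-s}(\R^N)$, a space which contains $L^{1+m}(\R^N)$, generates a unique solution, and this solution vanishes at a finite time $T_*$; see Section \ref{sec flow}. We set
\[
p=\frac1m,\qquad a=\frac{N-2s}{2},\qquad f(w)=|w|^{p-1}w,
\]
and make the usual change of variables
\begin{equation}\label{rescaling}
f(w(\tau))=\Big(\frac{p-1}{p}(T_*-t)\Big)^{-\frac p{p-1}}u(t),\qquad \tau=\frac{p}{p-1}\log\frac{T_*}{T_*-t}.
\end{equation}
It turns \eqref{fde} into
\begin{equation}\label{w equation}
\partial_\tau f(w)+(-\Delta)^sw=f(w),\qquad \tau\in(0,\infty).
\end{equation}
We write $\|\cdot\|$ for the norm of $\dot H^s(\R^N)$. By a \emph{stationary state} we mean a nonzero solution $Q\in\dot H^s(\R^N)$ of $(-\Delta)^sQ=f(Q)$, that is, a nonzero critical point of
\[
J(w)=\frac12\|w\|^2-\frac1{p+1}\int_{\R^N}|w|^{p+1}\diff x .
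\]
By \cite{CLO}, the nonnegative stationary states are the \emph{Aubin--Talenti bubbles}
\[
U[z,\lambda](x)=c_0\Big(\frac{\lambda}{1+\lambda^2|x-z|^2}\Big)^{a},\qquad c_0=2^a\Big(\frac{\Gamma(\frac N2+s)}{\Gamma(\frac N2-s)}\Big)^{\frac1{p-1}} .
\]
We abbreviate $U=U[0,1]$.

For positive data with suitable regularity and decay, $w(\tau)$ converges to a single bubble. This is due to del Pino and S\'aez \cite{dPS} for $s=1$ and to Jin and Xiong \cite{JX14} for $s<1$. After the exponential bounds of \cite{CFM,DK}, K\"onig and Yu \cite{KY} obtained the sharp estimate
\begin{equation}\label{KY rate}
\|w(\tau)-U[z,\lambda]\|\lesssim\exp\Big(-\frac{4s}{N-2s+2}\tau\Big).
\end{equation}
They ask, for every $s\in(0,1]$, what the counterpart of their theorem is when $u$ changes sign.

We show that \eqref{KY rate} is the first of an infinite list of extinction laws, all the others of which involve logarithms. To state them, let
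\begin{equation}\label{Lambda}
\Lambda=\frac{(N+1)\,\Gamma(s)\,\Gamma(N)}{p\,\Gamma(\frac N2)\,\Gamma(\frac N2+s)},
\end{equation}
and for $k\ge1$ and $\lambda>0$ define the \emph{alternating tower}
\begin{equation}\label{tower}
W_{k,\lambda}(\tau)=\sum_{j=1}^k(-1)^{k-j}\,U[0,\lambda\ell_j(\tau)],\qquad
\ell_j(\tau)^a=\frac{(k-j)!}{(j-1)!}\,(2\Lambda\tau)^{j-\frac{k+1}2}.
\end{equation}
In particular $W_{1,\lambda}=U[0,\lambda]$. Our main result reads as follows.

\begin{theorem}\label{thm tower}
\begin{enumerate}[(i)]
\item Let $s=1$ and let $0\ne u_0\in\dot H^{-s}(\R^N)$ be radial. Then there are an integer $k\ge1$, a sign $\sigma\in\{\pm1\}$ and $\lambda,\alpha>0$ such that, as $\tau\to\infty$,
\begin{align}
\|w(\tau)-\sigma W_{k,\lambda}(\tau)\|&\lesssim
\begin{cases}\exp\big(-\frac{4s}{N-2s+2}\tau\big)&\text{if }k=1,\\ \tau^{-\alpha}&\text{if }k\ge2,\end{cases}\label{main bound}\\
J(w(\tau))-kJ(U)&=\Big(\frac{p\|U\|^2}{N+1}\,\frac{k(k^2-1)}{12}+o(1)\Big)\frac1\tau,\label{main energy}\\
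\|w(\tau)\|_{L^\infty}&=\Big(\frac{c_0\lambda^a}{(k-1)!}+o(1)\Big)(2\Lambda\tau)^{\frac{k-1}2}.\label{main sup}
\end{align}
In particular, for some $C>0$,
\begin{equation}\label{u sup}
\|u(t)\|_{L^\infty}=(C+o(1))\,(T_*-t)^{\frac{N+2s}{4s}}\,|\log(T_*-t)|^{\frac{(k-1)(N+2s)}{2(N-2s)}}\quad\text{as }t\to T_*^- .
\end{equation}
\item The same holds for $s\in(0,1)$ and radial $0\neq u_0\in\dot H^{-s}(\R^N)$, provided that along one sequence $\tau_n\to\infty$
\begin{equation}\label{sequence}
\Big\|w(\tau_n)-\sum_{j=1}^k\sigma_jU[0,\lambda_{j,n}]\Big\|+\sum_{j=1}^{k-1}\frac{\lambda_{j,n}}{\lambda_{j+1,n}}\to0
\end{equation}
for some $k\ge1$, signs $\sigma_j$ and scales $\lambda_{j,n}$.
\item Let $s\in(0,1]$. For all $k\ge1$, $\sigma\in\{\pm1\}$ and $\lambda>0$ there is a radial datum with $|u_0|^{m-1}u_0\in C_c^\infty(\R^N)$ whose solution satisfies \eqref{main bound}--\eqref{u sup}.
\end{enumerate}
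\end{theorem}

Thus for the classical equation the list of radial extinction behaviors is complete in every dimension $N\ge3$. The earlier results closest to Theorem \ref{thm tower} are the following.
\begin{itemize}
\item For $s=1$ and $k=2$, the law \eqref{u sup} is the one found by Galaktionov and King \cite{GK} for positive solutions of the Dirichlet problem in a ball; see \cite{SWZ,JX24} for general domains. Indeed, an odd reflection in the boundary sphere turns their solutions into solutions of \eqref{fde}. As far as we know, the laws with $k\ge3$, the laws with $k\ge2$ for $s<1$, and the classification are new.
\item Daskalopoulos, del Pino and Sesum \cite{DdPS} constructed \emph{ancient} Yamabe flows which are towers of positive bubbles as $\tau\to-\infty$. There the bubbles attract each other, while ours repel.
\item For the energy-critical semilinear heat equation in dimension $N\ge7$, alternating towers were constructed by del Pino, Musso and Wei \cite{dPMW}, and bounded radial solutions were classified by Kim and Merle \cite{KM}. The dynamics of the scales is different there. Ours is a first-order Toda system, which also governs the solitons in the works of Merle and Zaag \cite{MZ}, C\^ote and Zaag \cite{CZ} and C\^ote, Martel and Yuan \cite{CMY} on one-dimensional wave equations.
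\end{itemize}

\subsection{Solutions without symmetry}
Without symmetry there are sign-changing stationary states \cite{Ding}. A M\"obius transformation $\Phi$ of $\R^N\cup\{\infty\}$ acts on functions by $\mathcal Rv=|\det D\Phi|^{1/(p+1)}v\circ\Phi$, and this action preserves $\|\cdot\|$ and $J$. We call $\mathcal Rv$ a \emph{M\"obius image} of $v$.

In the spirit of \cite{DKM}, a stationary state $Q$ is called \emph{non-degenerate} if the kernel of
\[
\mathcal L_Q=(-\Delta)^s-p|Q|^{p-1}
\]
is the tangent space at $Q$ of a $C^1$ submanifold of $\dot H^s(\R^N)$ consisting of M\"obius images of $Q$. The bubbles are non-degenerate, and sign-changing examples for $s=1$ are given in \cite{MW}. We denote by $\nu(Q)$ the least positive eigenvalue of $\mathcal L_Qe=\nu|Q|^{p-1}e$.

\begin{theorem}\label{thm general}
Let $s\in(0,1]$ and $0\ne u_0\in\dot H^{-s}(\R^N)$.
\begin{enumerate}[(i)]
\item The limit $E_\infty=\lim_{\tau\to\infty}J(w(\tau))$ exists. Every sequence $\tau_n\to\infty$ has a subsequence along which
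\begin{equation}\label{resolution}
\Big\|w(\tau_n)-\sum_{j=1}^k\lambda_{j,n}^aQ_j\big(\lambda_{j,n}(\cdot-z_{j,n})\big)\Big\|\to0 .
\end{equation}
Here $k\ge1$, the $Q_j$ are stationary states with $\sum_jJ(Q_j)=E_\infty$, and $\frac{\lambda_{i,n}}{\lambda_{j,n}}+\frac{\lambda_{j,n}}{\lambda_{i,n}}+\lambda_{i,n}\lambda_{j,n}|z_{i,n}-z_{j,n}|^2\to\infty$ for $i\ne j$.
\item If \eqref{resolution} holds along one sequence with $k=1$ and $Q_1$ non-degenerate, then there is a M\"obius image $Q$ of $Q_1$ such that
\begin{equation}\label{sharp rate}
\|w(\tau)-Q\|\lesssim\exp\Big(-\frac{\nu(Q)}p\tau\Big)\asymp(T_*-t)^{\frac{\nu(Q)}{p-1}}\qquad\text{as }\tau\to\infty.
\end{equation}
\item This rate is attained: for every stationary state $Q$ there is a datum for which $\|w(\tau)-Q\|\asymp\exp(-\nu(Q)\tau/p)$.
\end{enumerate}
\end{theorem}

The number of states in \eqref{resolution} is at most
\[
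\mathcal N(u_0):=\|U\|^{-2}\Big(\frac{\|u_0\|_{L^{1+m}}}{\|u_0\|_{\dot H^{-s}}}\Big)^{N/s}.
\]
One has $\mathcal N\ge1$, with equality for $u_0=U^p$. Up to the level of two bubbles, and a little further, we can classify all solutions.

\begin{theorem}\label{thm two}
Let $s\in(0,1]$. There is $\delta_0=\delta_0(N,s)>0$ with the following property. If $0\ne u_0\in L^{1+m}(\R^N)$ and $\mathcal N(u_0)\le2+\delta_0$, then there is a M\"obius transformation such that $\mathcal Rw(\tau)$ satisfies \eqref{main bound} and \eqref{main energy} with $k=1$ or $k=2$. If $\mathcal N(u_0)\le2$, then $k=1$, and the number $2$ is optimal.
\end{theorem}

\begin{remarks}
\begin{enumerate}[(a)]
\item By Theorem \ref{thm two}, the estimate \eqref{KY rate} holds for $w$ or $-w$ whenever $\mathcal N(u_0)\le2$, with no assumption of sign, smoothness or pointwise decay.
\item For $s=1$ and subcritical exponents on bounded domains, the sharp rate for positive solutions goes back to Bonforte and Figalli \cite{BF}. Akagi and Maekawa \cite{AM} extended it to sign-changing profiles with trivial kernel and proved its optimality for least-energy profiles. Positive Morse--Bott profiles are treated in \cite{AIM}. Our proof of Theorem \ref{thm general}(ii) and (iii) uses only that the energy space is a Hilbert space densely embedded in $L^{p+1}$ and that the operator $K_Q$ below is compact. Hence it applies, with the M\"obius group replaced by the trivial group, to the fractional Dirichlet problems of \cite{KY}. It gives the optimal rate for sign-changing solutions converging to a non-degenerate profile, which is also asked for in \cite{KY}.
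\item Two questions are not settled here. For $s<1$ and $N\ge2$, assumption \eqref{sequence} can only fail if there is a radial sign-changing stationary state, and we do not exclude such states in this paper. We also do not determine the non-radial dynamics of several states beyond the range of Theorem \ref{thm two}. The results of \cite{KM2} for the heat equation suggest that further regimes occur there.
\end{enumerate}
\end{remarks}

The method of \cite{KY} starts from the uniform convergence of the relative error $w/U-1$. This is not available when $w$ changes sign, and \eqref{w equation} is singular on a moving nodal set about which little is known. We follow instead the potential $y=(-\Delta)^{-s}f(w)$, which is a Lipschitz curve in $\dot H^s$. Its speed is exactly $\|\nabla J(w)\|$, and the square of the speed is exactly the dissipation of a dual energy. If the bubble parameters are fitted to $y$ rather than to $w$, the errors in their equations of motion are bounded by this dissipation and by higher powers of the interaction. No pointwise information on $w$ is needed, and all $N$ and $s$ are treated at once.

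Section \ref{sec flow} collects the properties of the flow and of the linearized operator. Theorem \ref{thm general} is proved in Section \ref{sec general}, and Theorems \ref{thm tower} and \ref{thm two} in Section \ref{sec towers}.

\textit{Notation and definitions.} We write $H=\dot H^s(\R^N)\subset L^{p+1}(\R^N)$, with scalar product $\la\cdot,\cdot\ra$, and $G=(-\Delta)^{-s}$ for the isometry from $\dot H^{-s}$ onto $H$. For $g\in L^{1+m}$ we have $\la Gg,h\ra=\int gh$ and $\|Gg\|\lesssim\|g\|_{L^{1+m}}$. The gradient of $J$ in $H$ is $\nabla J(w)=w-Gf(w)$. We set
\[
E=J(U)=\frac sN\|U\|^2,\qquad \gamma=\min\{1,p-1\},\qquad\delta=\frac\gamma4 .
\]
Constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ never depend on time.

\section{The rescaled flow and the linearized operator}\label{sec flow}

A \emph{solution} of \eqref{fde} is a function $u\in C([0,\infty);\dot H^{-s})$ with $u(0)=u_0$ such that $v=|u|^{m-1}u\in L^2_{\rm loc}((0,\infty);H)$ and $(Gu)'=-v$. Since $f$ is increasing, the $\dot H^{-s}$-distance of two solutions does not increase. In particular solutions are unique and radial symmetry is preserved.

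The equation is the gradient flow in $\dot H^{-s}$ of the convex, lower semicontinuous, densely defined functional $\Psi(u)=\frac1{1+m}\int|u|^{1+m}$. By \cite[Theorems 3.1, 3.2 and 3.6]{Br}, a solution exists for every $u_0\in\dot H^{-s}$, is locally Lipschitz for $t>0$, and satisfies $\Psi(u(t))\le\Psi(u_0)$. Moreover, $v(t)\in H$ for every $t>0$, the map $t\mapsto v(t)$ is right-continuous and locally bounded in $H$, and $-v(t)$ is the right derivative of $Gu(t)$. All this holds up to $t=0$ if $v(0)\in H$. Starting from a positive time only shifts $\tau$ by a constant, so we shall assume $v(0)\in H$.

We use the following chain rule. Suppose that $g(t)$ is locally Lipschitz in $\dot H^{-s}$ and that a convex functional $\Phi$ has at $g(t)$ a subgradient $\psi(t)\in H$ which is locally bounded in $t$. Then $\Phi(g(t))$ is locally Lipschitz, with derivative $\la\psi,Gg'\ra$ almost everywhere. This follows by applying the subgradient inequality forward and backward in time.

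It is useful to allow in \eqref{rescaling} any $T>0$ in place of $T_*$. We call the resulting solution of \eqref{w equation} a \emph{rescaled solution}. Taking $T=\frac p{p-1}$ and $u_0=f(w_0)$, we get one for every initial value $w_0\in H$. With $w\in H$ we always associate
\begin{equation}\label{yrI}
\begin{gathered}
y=Gf(w),\qquad r=\|w-y\|=\|\nabla J(w)\|,\\
I=\Psi(f(w))-\frac12\|y\|^2=J(w)-\frac{r^2}2 .
\end{gathered}
\end{equation}

\begin{lemma}\label{lemma flow}
Let $w$ be a rescaled solution.
\begin{enumerate}[(i)]
\item $y$ and $I$ are locally Lipschitz, with $y'=y-w$ and $I'=-r^2$.
\item If $\tilde w$ is another rescaled solution, then $e^{-\tau}\|y-\tilde y\|$ is non-increasing. So is $e^{-\tau}r$, and
\begin{equation}\label{smoothing}
r(\tau)^2\le e^2\big(I(\tau-1)-I(\tau)\big)\qquad\text{for }\tau\ge1 .
\end{equation}
\item The extinction time $T_*$ is finite, and $\|y\|\asymp1$ if and only if $T=T_*$. In this case $r\to0$, and $I$ and $J(w)$ converge to the same number $E_\infty>0$. Moreover, $\mathcal N(u(t))$ is non-increasing and tends to $E_\infty/E$ as $t\to T_*^-$.
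\end{enumerate}
\end{lemma}

\begin{proof}
The first identity in (i) is \eqref{w equation}, and the chain rule gives $I'=\la w-y,y'\ra=-r^2$.

The first claim in (ii) follows from $\la y-\tilde y,w-\tilde w\ra\ge0$. We apply it with $\tilde w=w(\cdot+h)$ and let $h\to0^+$ to get the second. Together with (i) this yields \eqref{smoothing}.

For (iii) we use the monotonicity of a Rayleigh quotient, as in \cite{BH,SV,BII}. Let $X=\|Gu\|^2$ and $Y=\int|u|^{1+m}=\la Gu,v\ra$. As long as $u\neq0$,
\begin{equation}\label{rayleigh}
X'=-2Y,\qquad Y'=-(1+m)\|v\|^2\le-(1+m)Y^2/X .
\end{equation}
So $R=YX^{-(1+m)/2}$ is non-increasing, and $R\gtrsim1$ because $\|Gu\|\lesssim\|u\|_{L^{1+m}}$. Since $(X^{(1-m)/2})'=-(1-m)R$, we get $T_*<\infty$ and $X^{(1-m)/2}\asymp T_*-t$. This proves the equivalence.

Let $T=T_*$. As $R\asymp1$, also $\|w\|_{L^{p+1}}\asymp1$, so $I$ is bounded and converges. Hence $r\to0$ by \eqref{smoothing}. It follows that $\|w\|^2$, $\|y\|^2$ and $\int|w|^{p+1}=\la w,y\ra$ all tend to $\frac NsE_\infty$. Since $\mathcal N=\|U\|^{-2}R^{2/(1-m)}$ is homogeneous of degree zero, the last claim follows.
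\end{proof}

For a stationary state $Q$ we write the linearized operator as $G\mathcal L_Q=1-K_Q$, where
\[
K_Qh=p\,G(|Q|^{p-1}h).
\]
The operator $K_Q$ on $H$ is self-adjoint, nonnegative and of infinite rank. It is compact because $|Q|^{p-1}\in L^{N/(2s)}$. If $\theta(Q)$ denotes its largest eigenvalue below $1$, then $\nu(Q)/p=1/\theta(Q)-1$. From the elementary inequality
\begin{equation}\label{taylor f}
\big|f(x+h)-f(x)-p|x|^{p-1}h\big|\lesssim(|x|+|h|)^{p-2}h^2\le(|x|+|h|)^{p-1-\gamma}|h|^{1+\gamma}
\end{equation}
and H\"older's inequality we get
\begin{equation}\label{linearization}
\|Gf(Q+\rho)-Q-K_Q\rho\|\lesssim\|\rho\|^{1+\gamma}\qquad\text{for }\|\rho\|\le1 .
\end{equation}

For a bubble the spectrum is known explicitly; see \cite[Proposition 2.1]{KY}. In our notation it reads as follows.

\begin{proposition}\label{prop spectrum}
The operator $K_{U[z,\lambda]}$ has the simple eigenvalue $p$, with eigenfunction $U[z,\lambda]$, and the eigenvalue $1$, whose eigenspace is spanned by $\partial_\lambda U[z,\lambda]$ and the $\partial_{z_i}U[z,\lambda]$. The rest of the spectrum lies in $[0,\theta_0]$, where $\theta_0=\theta(U)$ satisfies $1/\theta_0-1=\frac{4s}{N-2s+2}$.
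\end{proposition}

\section{Proof of Theorem \ref{thm general}}\label{sec general}

We first show that any exponential rate improves itself to the sharp one. Fix a stationary state $Q$ and write $K=K_Q$, $\theta=\theta(Q)$ and $\kappa=1/\theta-1$. Let $P$ be the spectral projection of $K$ for $[1,\infty)$, which has finite rank, and let $P^\perp=1-P$.

\begin{lemma}\label{lemma bootstrap}
Let $w$ be a rescaled solution, $\rho=w-Q$ and $\eta=y-Q$. Then
\begin{equation}\label{rho by eta}
\|\rho(\tau)\|\lesssim\|\eta(\tau-2)\|\qquad\text{for }\tau\ge2 .
\end{equation}
At times when $\|\rho\|\le1$,
\begin{align}
\tfrac12\big(\|P^\perp\eta\|^2\big)'&\le-\kappa\|P^\perp\eta\|^2+C\|\rho\|^{2+\gamma},\label{stable}\\
\tfrac12\big(\|P\eta\|^2\big)'&\ge-C\|P\eta\|\,\|\rho\|^{1+\gamma}.\label{unstable}
\end{align}
If $\|\eta(\tau)\|\lesssim e^{-\mu\tau}$ for some $\mu>0$, then $\|\rho(\tau)\|\lesssim e^{-\kappa\tau}$.
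\end{lemma}

\begin{proof}
We have $\eta'=\eta-\rho$ and
\[
I-J(Q)=\big[\Psi(f(w))-\Psi(f(Q))-\la Q,\eta\ra\big]-\tfrac12\|\eta\|^2 .
\]
By convexity the bracket lies between $0$ and $\la\rho,\eta\ra$. Therefore
\[
-\tfrac12\|\eta\|^2\le I-J(Q)\le\|\eta\|^2-\tfrac12(\|\eta\|^2)' .
\]
We integrate the upper bound over $[\tau-2,\tau-1]$ and use the lower bound at $\tau$. As $I$ is non-increasing, this gives $I(\tau-1)-I(\tau)\lesssim\sup_{[\tau-2,\tau]}\|\eta\|^2$. Now \eqref{rho by eta} follows from $\|\rho\|\le\|\eta\|+r$ and Lemma \ref{lemma flow}(ii) with $\tilde w=Q$.

By \eqref{linearization}, $\eta=K\rho+O(\|\rho\|^{1+\gamma})$. On the range of $P^\perp$ we have $K\ge\theta^{-1}K^2$, and so
\[
\la P^\perp\rho,P^\perp\eta\ra\ge\theta^{-1}\|P^\perp\eta\|^2-C\|\rho\|^{2+\gamma}.
\]
This is \eqref{stable}. On the range of $P$ we have $(P\eta)'=(1-K^{-1})P\eta+O(\|\rho\|^{1+\gamma})$ with $1-K^{-1}\ge0$, which gives \eqref{unstable}.

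Suppose that $\|\eta\|\lesssim e^{-\mu\tau}$. By \eqref{rho by eta} the same bound holds for $\rho$. We integrate \eqref{stable} forward, and \eqref{unstable} backward from infinity. This gives $\|\eta\|\lesssim e^{-\mu'\tau}$ for every $\mu'\le\kappa$ with $\mu'<(1+\frac\gamma2)\mu$. After finitely many repetitions we reach $\mu'=\kappa$, and we conclude by \eqref{rho by eta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm general}]
\textit{Step 1. Proof of (i).} By Lemma \ref{lemma flow}, $w_n=w(\tau_n)$ is bounded in $H$ and $\nabla J(w_n)\to0$. G\'erard's profile decomposition \cite{Ge} provides, along a subsequence, parameters $(z_{j,n},\lambda_{j,n})$ which separate as stated, and weak limits $Q_j$ of $\lambda_{j,n}^{-a}w_n(z_{j,n}+\cdot/\lambda_{j,n})$, with the following property. The remainder $\rho_n^l$ left after subtracting the first $l$ rescaled profiles satisfies
\[
\|w_n\|^2=\sum_{j\le l}\|Q_j\|^2+\|\rho_n^l\|^2+o(1),\qquad\lim_{l\to\infty}\limsup_{n\to\infty}\|\rho_n^l\|_{L^{p+1}}=0 .
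\]
By the invariance of $J$ and local compactness, each $Q_j$ is a critical point. If $Q_j\neq0$, Sobolev's inequality gives $\|Q_j\|\ge\|U\|$. So only finitely many profiles $Q_1,\dots,Q_k$ are nonzero, and $\rho_n^k\to0$ in $L^{p+1}$. Consequently
\[
\|w_n\|^2=\int|w_n|^{p+1}+o(1)=\sum_j\int|Q_j|^{p+1}+o(1)=\sum_j\|Q_j\|^2+o(1).
\]
Thus $\|\rho_n^k\|\to0$ and $E_\infty=\sum_jJ(Q_j)$. Finally, $k\ge1$ because $E_\infty>0$.

\textit{Step 2. Proof of (ii).} Let $\mathcal M$ be the manifold in the definition of non-degeneracy. The orthogonal projection onto $\ker(1-K_{Q_1})$ restricts to a local diffeomorphism on $\mathcal M$ at $Q_1$. So for every $v$ near $Q_1$ there is $Q'\in\mathcal M$ near $Q_1$ such that $v-Q'$ is orthogonal to the kernel. The functional $J$ is $C^2$, and $1-K_{Q_1}$ is invertible on the orthogonal complement of its kernel. Hence
\begin{equation}\label{loj}
\|v-Q'\|\lesssim\|\nabla J(v)\|,\qquad J(v)-J(Q_1)\lesssim\|\nabla J(v)\|^2 .
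\end{equation}
By invariance, these inequalities hold in a ball of a fixed radius $\beta$ around every M\"obius image of $Q_1$, with $Q'$ another such image.

Let $D=I-E_\infty\ge0$, and note that $E_\infty=J(Q_1)$. For large $n$, the point $y(\tau_n)$ is within $\beta/4$ of the center of such a ball, and $r\le\beta/4$ on $[\tau_n,\infty)$. As long as $y$ stays within $\beta/2$ of this center, \eqref{loj} gives $D\lesssim r^2=-D'$. Hence $D$ decays exponentially and $\|y'\|=r\lesssim-(\sqrt D)'$. (If $D$ vanishes at some time, $w$ is constant afterwards.)

So $y$ travels a distance $O(\sqrt{D(\tau_n)})$, and for large $n$ it never leaves the ball of radius $\beta/2$. It therefore converges exponentially fast to a stationary state $Q$. By the first inequality in \eqref{loj}, $Q$ is a M\"obius image of $Q_1$. Lemma \ref{lemma bootstrap} now yields \eqref{sharp rate}.

\textit{Step 3. Proof of (iii).} Let $Ke=\theta e$ with $\|e\|=1$, and fix $\mu\in(\frac\kappa{1+\gamma},\kappa)$. For small $h>0$ and $\zeta$ in the range of $P$ with $\|\zeta\|\le2$, consider the rescaled solution with $w(0)=Q+h(e+\zeta)$. Then $r(0)\lesssim h$ and $\eta(0)=h(\theta e+K\zeta)+O(h^{1+\gamma})$. Put $X(\zeta,\tau)=h^{-1}e^{\mu\tau}P\eta(\tau)$.

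We claim that
\begin{equation}\label{claim rho}
\|\rho(\tau)\|\lesssim he^{-\mu\tau}
\end{equation}
up to and including the first time $\tau_\zeta\in[0,\infty]$ at which $\|X\|\ge1$, with a constant independent of $h$. Indeed, as long as also $\|P^\perp\eta\|\le he^{-\mu\tau}$, the bound \eqref{claim rho} follows from \eqref{rho by eta} for $\tau\ge2$ and from $r(\tau)\le e^\tau r(0)$ for $\tau\le2$. Then \eqref{stable} gives
\[
\|P^\perp\eta\|^2\le(\theta^2+Ch^\gamma)h^2e^{-2\mu\tau}.
\]
Since $\theta<1$, the claim follows by continuity.

By \eqref{unstable} and \eqref{claim rho}, $\frac12(\|X\|^2)'\ge\mu\|X\|^2-Ch^\gamma\|X\|>0$ for a short time after $\tau_\zeta$. If $\|\zeta\|=2$, then $\|X(\zeta,0)\|\ge1$ and $\la X(\zeta,0),\zeta\ra>0$. So Lemma \ref{lemma shooting} below provides a $\zeta$ with $\tau_\zeta=\infty$. For this solution $T=T_*$ by Lemma \ref{lemma flow}(iii), and $\|\rho\|\lesssim e^{-\kappa\tau}$ by Lemma \ref{lemma bootstrap}.

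Finally, $\la\eta,e\ra'=-\kappa\la\eta,e\ra+O(\|\rho\|^{1+\gamma})$. As $(1+\gamma)\mu>\kappa$, we get from \eqref{claim rho} that $e^{\kappa\tau}\la\eta(\tau),e\ra=\theta h+O(h^{1+\gamma})$ for all $\tau$. Since $\|\eta\|\lesssim\|\rho\|$, this is the lower bound.
\end{proof}

\section{Proof of Theorems \ref{thm tower} and \ref{thm two}}\label{sec towers}

We parametrize the bubbles by the hyperbolic space $\Hy=\R^N\times(0,\infty)$, writing $U_\xi=U[z,\lambda]$ for $\xi=(z,1/\lambda)$. The map $\xi\mapsto U_\xi\in H$ is smooth, and M\"obius transformations act on the parameter as the isometries of $\Hy$. Radial bubbles correspond to the geodesic $\{z=0\}$, which we call the \emph{axis} and on which $\log\lambda$ is arc length.

For a tangent vector $X$ one has $|\mathrm dU_\xi[X]|\le a|X|U_\xi$ pointwise. By invariance,
\[
\|\mathrm dU_\xi[X]\|^2=C_2|X|^2,\qquad\la U_\xi,U_{\xi'}\ra=\varphi(\dist(\xi,\xi')),
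\]
where
\begin{align*}
C_2&=pa^2\int U^{p+1}\Big(\frac{1-|x|^2}{1+|x|^2}\Big)^2\diff x=\frac{pa^2\|U\|^2}{N+1},\\
\varphi(d)&=c_0e^{-ad}\int\frac{U^p\diff x}{(1+e^{-2d}|x|^2)^a}.
\end{align*}
The first integral is evaluated by stereographic projection. Since $\int U^p|x|^s<\infty$ and $a\delta<s$,
\begin{equation}\label{phi}
\varphi(d)=C_1e^{-ad}\big(1+O(e^{-a\delta d})\big),\qquad\varphi'(d)=-aC_1e^{-ad}\big(1+O(e^{-a\delta d})\big),
\end{equation}
with $C_1=c_0\int U^p$. From
\[
C_1=c_0^{p+1}\pi^{N/2}\frac{\Gamma(s)}{\Gamma(\frac N2+s)},\qquad\|U\|^2=c_0^{p+1}\pi^{N/2}\frac{\Gamma(\frac N2)}{\Gamma(N)}
\]
we see that the constant \eqref{Lambda} is $\Lambda=a^2C_1/C_2$.

Fix $k\ge2$ and signs $\sigma_1,\dots,\sigma_k$. For $\xi=(\xi_1,\dots,\xi_k)\in\Hy^k$ we write $U_i=U_{\xi_i}$, $d_{ij}=\dist(\xi_i,\xi_j)$ and
\[
S=\sum_i\sigma_iU_i,\qquad\eps=\max_{i\ne j}e^{-ad_{ij}},\qquad F=-\sum_{i<j}\sigma_i\sigma_j\varphi(d_{ij}).
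\]
We say that $\xi$ is \emph{aligned} if $\xi_1,\dots,\xi_k$ lie in this order on one geodesic. This is always so for $k=2$.

For aligned $\xi$, let $\mathbf t$ be the unit tangent of the geodesic, and put
\[
d_j=d_{j,j+1},\qquad B_j=-\sigma_j\sigma_{j+1}\Lambda e^{-ad_j}\quad(1\le j<k),\qquad B_0=B_k=0 .
\]
Pairs which are not neighbors contribute $O(\eps^2)$ to $F$ and $\nabla F$. So \eqref{phi} gives
\begin{equation}\label{force}
F=\frac{C_2}{a^2}\sum_jB_j+O(\eps^{1+\delta}),\qquad
\nabla_{\xi_j}F=\frac{C_2}{a}(B_j-B_{j-1})\,\mathbf t+O(\eps^{1+\delta}).
\end{equation}
As $B_0=0$, it follows that
\begin{equation}\label{force lower}
|\nabla F|\asymp\eps\qquad\text{if $\xi$ is aligned and $\eps$ is small.}
\end{equation}

The next lemma fits the parameters to the potential $y$.

\begin{lemma}\label{lemma modulation}
There are $\beta_0,R_0>0$ such that the following holds if $\eps(\xi^0)+\|y-S(\xi^0)\|\le\beta_0$. The function $\Delta_y(\xi)=\frac12\|y-S(\xi)\|^2$ has a unique critical point $\xi$ with $\dist(\xi,\xi^0)<R_0$. It depends smoothly on $y$, and $\dist(\xi,\xi^0)\lesssim\|y-S(\xi^0)\|$. If $y$ is radial and $\xi^0$ lies on the axis, then so does $\xi$.
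\end{lemma}

\begin{proof}
The covariant derivatives of $\xi\mapsto U_\xi$ are bounded in $H$ by invariance. Let $Z_i$ and $Z_j$, $i\neq j$, be first derivatives of $U_i$ and $U_j$ in unit directions. Then $|\la Z_i,Z_j\ra|=p|\int U_i^{p-1}Z_iZ_j|\lesssim\eps$. Hence
\begin{equation}\label{hessian}
\nabla^2\Delta_y(\xi)=C_2\,\mathrm{Id}+O\big(\eps(\xi)+\|y-S(\xi)\|\big).
\end{equation}
So $\Delta_y$ is uniformly convex on a small ball around $\xi^0$, while $|\nabla\Delta_y(\xi^0)|\lesssim\|y-S(\xi^0)\|$. This and the implicit function theorem give the first claims. The last one follows from uniqueness.
\end{proof}

Let $w\in H$, let $y,r,I$ be as in \eqref{yrI}, and let $\xi$ be a critical point of $\Delta_y$. We write
\[
\rho=w-S,\qquad\eta=y-S,\qquad b=(\la\eta,U_i\ra)_{i=1}^k ,
\]
and call the pair $(w,\xi)$ \emph{$\beta$-admissible} if $\eps+\|\eta\|+r\le\beta$. Along a rescaled solution, Lemma \ref{lemma modulation} continues $\xi$ uniquely to a locally Lipschitz curve $\xi(\tau)$, as long as $\eps+\|\eta\|<\beta_0$. Here is the main technical statement.

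\begin{proposition}\label{prop key}
There is $\beta_1\in(0,\beta_0)$ such that every $\beta$-admissible pair with $\beta\le\beta_1$ satisfies
\begin{align}
\|\rho\|+\|\eta\|&\lesssim r+\eps^{\frac{1+\delta}2},\label{key rho}\\
I&=kE+F+O(r^2+\eps^{1+\delta}),\label{key energy}\\
I&\ge kE-C(\eps+|b|^2+\beta^\delta r^2),\label{key lower}\\
\eps&\lesssim r\qquad\text{if $\xi$ is aligned.}\label{key eps}
\end{align}
Along a rescaled solution, for almost every time at which the pair is $\beta_1$-admissible,
\begin{equation}\label{key ode}
C_2\,\xi'=-\nabla F+O(r^2+\eps^{1+\delta}),\qquad b'=(1-m)b+O(r^2+\eps).
\end{equation}
All constants depend only on $N$, $s$ and $k$.
\end{proposition}

We postpone its proof to Section \ref{sec key} and first draw the consequences.

\begin{proposition}\label{prop dynamics}
Let $w$ be given by \eqref{rescaling}, and assume that $\|w(\tau_n)-S(\xi^n)\|+\eps(\xi^n)\to0$ for some $\tau_n\to\infty$ and aligned $\xi^n\in\Hy^k$, $k\ge2$.
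\begin{enumerate}[(i)]
\item If $w$ is radial and the $\xi^n$ lie on the axis, then \eqref{main bound} and \eqref{main energy} hold.
\item If $k=2$, then \eqref{main bound} and \eqref{main energy} hold for $\mathcal Rw(\tau)$, with a fixed M\"obius transformation.
\end{enumerate}
\end{proposition}

\begin{proof}
\textit{Step 1. The solution is trapped.} Recall that $r\to0$. We start the curve $\xi(\tau)$ at $\tau_n$, for large $n$. In both cases it is aligned. As long as $\eps+\|\eta\|\le\beta_1/2$, the estimates \eqref{key rho} and \eqref{key eps} give $\eps+\|\eta\|\lesssim r^{1/2}$, and hence $\eps+\|\eta\|\le\beta_1/4$. So the pair is admissible for all $\tau\ge\tau_n$, and $\eps\to0$.

Let $D=I-kE$. By \eqref{key energy} and \eqref{key eps}, $|D|\lesssim r$. Thus $D\to0$ and $D'=-r^2\le-cD^2$, which gives
\begin{equation}\label{D bound}
D(\tau)=\int_\tau^\infty r^2\lesssim\frac1\tau .
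\end{equation}
By \eqref{key ode}, $|(\log\eps)'|\lesssim|\xi'|\lesssim r$, and $\int_\tau^{2\tau}r\lesssim1$ by \eqref{D bound}. So $\eps$ is comparable to $\eps(\tau)$ on $[\tau,2\tau]$, and $\tau\eps(\tau)^2\lesssim\int_\tau^{2\tau}r^2$. Using also \eqref{smoothing} and \eqref{key rho}, and writing $\omega=r^2+\eps^{1+\delta}$, we obtain
\begin{equation}\label{errors}
\eps\lesssim\tau^{-1},\qquad\|\rho\|\lesssim\tau^{-1/2},\qquad\int_\tau^\infty\omega\lesssim\tau^{-\delta}.
\end{equation}

\textit{Step 2. The signs alternate.} By \eqref{force} and \eqref{key ode},
\begin{equation}\label{toda xi}
a\,\xi_j'=(B_{j-1}-B_j)\,\mathbf t+O(\omega).
\end{equation}
Let $A$ be the $(k-1)\times(k-1)$ matrix with $2$ on the diagonal, $-1$ next to it, and $0$ elsewhere. It is positive definite and its inverse has positive entries. The vector $d=(d_j)$ satisfies
\begin{equation}\label{toda}
a\,d'=AB+\mathbf e,\qquad|\mathbf e|\lesssim\omega .
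\end{equation}
All $d_j$ tend to $+\infty$, hence so do all $(A^{-1}d)_j$. Since $a(A^{-1}d)_j'=B_j+O(\omega)$ and $\omega$ is integrable, $B_j$ cannot be negative. Therefore $\sigma_{j+1}=-\sigma_j$ for all $j$.

\textit{Step 3. The distances.} We use a Lyapunov argument of the kind employed for this system in \cite{CZ,CMY}. Let $n_j=j(k-j)/2$, so that $An=(1,\dots,1)$. Define
\[
q_j=\log\frac{\tau B_j}{n_j}-\int_\tau^\infty\mathbf e_j .
\]
By \eqref{errors}, $\tau B_j=n_je^{q_j}+O(\tau^{-\delta})$. So \eqref{toda} becomes
\[
\tau q'=A(n-\tau B)=-A\big(n_j(e^{q_j}-1)\big)_j+O(\tau^{-\delta}).
\]
The function $V=\frac12q\cdot A^{-1}q\asymp|q|^2$ then satisfies
\[
\tau V'=-\sum_jn_jq_j(e^{q_j}-1)+O(\tau^{-\delta}\sqrt V).
\]
The sum is nonnegative and $\tau^{-1-\delta}$ is integrable, so $q$ is bounded. Consequently the sum is at least $cV$, and $\tau V'\le-\frac c2V+C\tau^{-2\delta}$. Thus $|q|\lesssim\tau^{-\alpha}$ for some $\alpha\in(0,\delta)$. In other words,
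\begin{equation}\label{distances}
a\,d_j=\log\frac{2\Lambda\tau}{j(k-j)}+O(\tau^{-\alpha})=a\log\frac{\ell_{j+1}(\tau)}{\ell_j(\tau)}+O(\tau^{-\alpha}).
\end{equation}

\textit{Step 4. The positions.} In case (i), write $\xi_j=(0,1/\lambda_j)$, with the labels chosen so that $\lambda_1<\dots<\lambda_k$. Summing \eqref{toda xi} over $j$ gives $(\sum_j\log\lambda_j)'=O(\omega)$. Hence $\sum_j\log\lambda_j=k\log\lambda+O(\tau^{-\delta})$ for some $\lambda>0$. Since $\prod_j\ell_j=1$, we deduce from \eqref{distances} that $\log\lambda_j=\log(\lambda\ell_j)+O(\tau^{-\alpha})$. Together with \eqref{errors} this is \eqref{main bound}.

In case (ii), let $c_\tau:\R\to\Hy$ be the unit speed geodesic with $c_\tau(-d/2)=\xi_1$ and $c_\tau(d/2)=\xi_2$, where $d=d_1(\tau)$. By \eqref{toda xi} and \eqref{toda}, the Jacobi field $\partial_\tau c_\tau(x)$ is $O(\omega)$ at $x=\pm d/2$. Its tangential part is constant. Its normal part interpolates between the values at these two points with the weights $\sinh(\frac d2\pm x)/\sinh d$. Therefore $|\partial_\tau c_\tau(x)|\lesssim\omega$ for $|x|\le\frac d2+1$.

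By \eqref{distances}, $d(\tau')\ge d(\tau)-1$ whenever $\tau'\ge\tau$ and $\tau$ is large. So $c_\tau$ converges locally uniformly to a unit speed geodesic $c_\infty$, and $\xi_1,\xi_2$ are within $O(\tau^{-\delta})$ of $c_\infty(\mp d/2)$. An isometry of $\Hy$ maps $c_\infty(x)$ to $(0,e^{-x})$, and \eqref{main bound} follows with $\lambda=1$.

\textit{Step 5. The energy.} Since $\sum_jn_j=k(k^2-1)/12$, we get from \eqref{force}, \eqref{key energy} and \eqref{distances} that
\[
D=\frac{L+o(1)}\tau+O(r^2),\qquad L=\frac{C_2}{a^2}\,\frac{k(k^2-1)}{12}.
\]
We average this over $[\tau-\sqrt\tau,\tau]$ and over $[\tau,\tau+\sqrt\tau]$. By \eqref{D bound} the averages of $r^2$ are $O(\tau^{-3/2})$. As $D$ is monotone, $\tau D\to L$. Now \eqref{smoothing} gives $r^2=o(1/\tau)$, and \eqref{main energy} follows from $J(w)=I+r^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm tower}]
\textit{Step 1. For $s=1$, condition \eqref{sequence} always holds.} Consider the decomposition \eqref{resolution} of a radial solution, and suppose that $\lambda_{j,n}|z_{j,n}|\to\infty$ along a subsequence. Rotating the $j$-th term, we obtain any prescribed number of asymptotically orthogonal functions of norm $\|Q_j\|$, whose scalar products with $w(\tau_n)$ all tend to $\|Q_j\|^2$. This contradicts the boundedness of $w(\tau_n)$.

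So we may take $z_{j,n}=0$, and then the weak limits $Q_j$ are radial. For $s=1$ a stationary state is $C^2$ by \cite{BK}, and a radial one is determined by its value at the origin. Hence each $Q_j$ has the form $\pm U[0,\lambda]$.

\textit{Step 2. Proof of (i) and (ii).} Let $s\in(0,1]$ and assume \eqref{sequence}. If $k=1$, then \eqref{main bound} and \eqref{main energy} follow from Theorem \ref{thm general}(ii) and Proposition \ref{prop spectrum}. If $k\ge2$, they follow from Proposition \ref{prop dynamics}.

To prove \eqref{main sup}, fix $h>0$. For each large $\tau$, dilate the solution so that $\lambda\ell_k(\tau)$ becomes $1$. By \eqref{main bound}, both $w(\tau-h)$ and $w(\tau)$ are then equal to $\sigma U$, up to a term which is $o(1)$ in $L^\infty$ and a term which is $o(1)$ in $H$. This shows that $\liminf\|w(\tau)\|_{L^\infty}\ge c_0$ and that $(|w(\tau-h)|-c_0-h)_+\to0$ in $L^{p+1}$.

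Let $\tilde u=f(\tilde v)$ solve \eqref{fde} with $\tilde v(0)=w(\tau-h)$. Then $w(\tau)=e^{mh}\tilde v(t_h)$, where $t_h>0$ depends only on $h$ and $p$. Lemma \ref{lemma sup} below, applied to $\pm\tilde v$, gives $\limsup\|w(\tau)\|_{L^\infty}\le e^{mh}(c_0+2h)$. We let $h\to0$ and undo the dilation to get \eqref{main sup}. By \eqref{rescaling}, this implies \eqref{u sup}.

\textit{Step 3. Proof of (iii).} For $k=1$, take a radial $u_0$ with $|u_0|^{m-1}u_0\in C_c^\infty$ so close to $U$ that $\mathcal N(u_0)\le2$. By Theorem \ref{thm two}, whose proof below does not use the present one except for the optimality claim, \eqref{sequence} holds with $k=1$.

For $k\ge2$ we use a topological shooting argument, as in \cite{CMM}. Let $\sigma_j=(-1)^{k-j}$ and let $h>0$ be small. Choose an aligned $\xi^0$ on the axis with $e^{-ad_j}=h^2$ for all $j$, and radial functions $V_j\in C_c^\infty$ with $\|V_j-U_{\xi_j^0}\|\le h^2$. For $\zeta\in\R^k$ with $|\zeta|\le2$, consider the rescaled solution with
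\[
w(0)=\sum_j\Big(\sigma_j+\frac{h\zeta_j}{p\|U\|^2}\Big)V_j .
\]
By \eqref{exp eta} below, $r(0)+\|y(0)-S(\xi^0)\|\lesssim h$. By \eqref{exp Z} below, $\la y(0)-S(\xi^0),U_{\xi^0_i}\ra=h\zeta_i+O(h^2)$. Lemma \ref{lemma modulation} moves $\xi^0$ by $O(h)$. This changes these scalar products by $O(h^2)$, because $\la\mathrm dS[X],U_i\ra=O(\eps|X|)$. Thus
\[
b(0)=h\zeta+O(h^2),\qquad\eps(0)\asymp h^2,\qquad I(0)\le kE+Ch^2 .
\]

Fix a small $\beta\le\beta_1$, independent of $h$. Let $\tau^+(\zeta)\in(0,\infty]$ be the first time at which $\eps+\|\eta\|=\beta/2$. By Lemmas \ref{lemma flow}(ii) and \ref{lemma modulation}, the set $\{\tau<\tau^+(\zeta)\}$ is relatively open and $X=b/h$ is continuous on it. Let $\tau_\zeta$ be the first time at which $|X|\ge1$, if there is one, and $\tau_\zeta=\infty$ otherwise. We claim that
\begin{equation}\label{trapped}
\eps+r^2+\|\eta\|^2\lesssim h^2\qquad\text{for }\tau\le\tau_\zeta,\ \tau<\tau^+(\zeta).
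\end{equation}
Since $r$ cannot jump upward, it suffices to prove this while $r\le\beta/2$, so that the pair is $\beta$-admissible.

As the signs alternate, $F\asymp|\nabla F|\asymp\eps$ by \eqref{force} and \eqref{force lower}. So \eqref{key ode} gives
\[
F'=-C_2^{-1}|\nabla F|^2+O\big(\eps(r^2+\eps^{1+\delta})\big)\le CFr^2 .
\]
By \eqref{key energy}, $\int_0^\tau r^2=I(0)-I(\tau)\lesssim1$. Hence $\eps\lesssim h^2$. Next, Lemma \ref{lemma flow}(ii) and \eqref{key lower} give
\[
r(\tau)^2\lesssim r(0)^2+I(0)-I(\tau)\lesssim h^2+\beta^\delta r(\tau)^2 .
\]
For small $\beta$ this yields $r\lesssim h$, and \eqref{key rho} completes the proof of \eqref{trapped}.

By \eqref{key ode} and \eqref{trapped}, $\frac12(|X|^2)'\ge(1-m)|X|^2-Ch|X|>0$ for a short time after $\tau_\zeta$. So Lemma \ref{lemma shooting} provides a $\zeta$ with $\tau_\zeta=\infty$. By \eqref{trapped}, $\tau^+(\zeta)=\infty$ and $\|y\|\asymp1$. Thus $T=T_*$ and $r\to0$ by Lemma \ref{lemma flow}(iii). Now \eqref{key eps} and \eqref{key rho} give \eqref{sequence}, and Step 2 applies. The values of $\sigma$ and $\lambda$ are adjusted by a change of sign and a dilation.
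\end{proof}

\begin{proof}[Proof of Theorem \ref{thm two}]
We first show that there is $\delta_0\in(0,1)$ such that every sign-changing stationary state has $J(Q)>(2+\delta_0)E$. For $s=1$ this is a result of Weth \cite{We}.

Write $Q=Q^+-Q^-$. Since $\la Q^+,Q^-\ra\le0$,
\[
\|Q^\pm\|^2\le\pm\la Q,Q^\pm\ra=\int(Q^\pm)^{p+1}.
\]
As $U$ is optimal in Sobolev's inequality \cite{Li}, this gives $\|Q^\pm\|\ge\|U\|$ and $J(Q)\ge2E$.

Suppose that $J(Q_n)\to2E$ for some sign-changing states $Q_n$. Then $\|Q_n^\pm\|\to\|U\|$, both $Q_n^+$ and $Q_n^-$ are optimizing sequences for Sobolev's inequality, and $\la Q_n^+,Q_n^-\ra\to0$. Optimizing sequences converge to optimizers, up to subsequences, translations and dilations \cite{Ge}, and the optimizers are the multiples of bubbles \cite{Li}. So $\|Q_n^\pm-U_{\xi_n^\pm}\|\to0$ for some $\xi_n^\pm$, and $\dist(\xi_n^+,\xi_n^-)\to\infty$. By Lemma \ref{lemma modulation}, $Q_n$ then belongs to an admissible pair with $k=2$ and $r=0$. This contradicts \eqref{key eps}.

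Now let $\mathcal N(u_0)\le2+\delta_0$. By Lemma \ref{lemma flow}(iii), $E_\infty\le(2+\delta_0)E$. So in \eqref{resolution} we have $k\le2$, and each $Q_j$ is a bubble up to sign. We conclude by Theorem \ref{thm general}(ii) or Proposition \ref{prop dynamics}(ii).

If $\mathcal N(u_0)\le2$ and $k=2$, then $\mathcal N(u(t))\equiv2$. Equality in \eqref{rayleigh} forces $v$ to be a multiple of $Gf(v)$ at some time. Then $v$ is a multiple of a stationary state with energy $2E$, and we have seen that there is none. Finally, the solutions with $k=2$ from Theorem \ref{thm tower}(iii) satisfy $\mathcal N(u(t))\to2$. This shows that the number $2$ is optimal.
\end{proof}

\subsection{The proof of Proposition \ref{prop key}}\label{sec key}

We need some expansions around a sum of bubbles. Estimates of this type go back to Bahri \cite{Ba}; see also \cite{JXZ} for gradient inequalities near positive configurations. We give proofs because the signs are arbitrary and $p$ may be close to $1$. Let $K_i=K_{U_i}$ and $K=\sum_iK_i$.

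\begin{lemma}\label{lemma expansions}
Let $\xi\in\Hy^k$ and $\|\rho\|\le1$ be arbitrary, and let $\eta=Gf(S+\rho)-S$. Then
\begin{align}
J(S)&=kE+F+O(\eps^{1+\delta}),\label{exp J}\\
\|\eta-K\rho\|&\lesssim\eps^{\frac{1+\delta}2}+\|\rho\|^{1+\gamma},\label{exp eta}
\end{align}
and for every $Z\in H$ with $|Z|\lesssim U_i$,
\begin{equation}\label{exp Z}
\la\eta,Z\ra=\Big\la\rho+\sum_{j\ne i}\sigma_jU_j,\,K_iZ\Big\ra+O(\eps^{1+\delta}+\|\rho\|^2).
\end{equation}
\end{lemma}

\begin{proof}
At each point, let $M$ be the largest and $M_2$ the second largest of the numbers $U_j$. Put $\Theta=M^{p-\delta}M_2^{1+\delta}$, so that $M^{p-1}M_2^2\le\Theta$ and $MM_2^p\le\Theta$.

The integral of $U_i^{p-\delta}U_j^{1+\delta}$ is M\"obius invariant. To estimate it we may therefore take $U_i=U$ and $U_j=U[0,e^{-d_{ij}}]\le c_0e^{-ad_{ij}}$. Since $\delta<\frac{p-1}2$, the function $U^{p-\delta}$ is integrable. Summing over $i\neq j$, we get
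\begin{equation}\label{Theta}
\int\Theta\lesssim\eps^{1+\delta}.
\end{equation}

Expanding around the largest bubble, we find
\[
|S|^{p+1}=\sum_iU_i^{p+1}+(p+1)\sum_{i\ne j}\sigma_i\sigma_jU_i^pU_j+O(\Theta).
\]
Since $\int U_i^pU_j=\varphi(d_{ij})$ and $\|S\|^2=k\|U\|^2-2F$, this gives \eqref{exp J}.

Next, $\eta=Gg$ with $g=f(S+\rho)-\sum_j\sigma_jU_j^p$. We expand again around the largest bubble, using \eqref{taylor f} and $M_2^{p-1}|\rho|\le M_2^p+|\rho|^p$. This gives
\[
\Big|g-p\sum_jU_j^{p-1}\rho\Big|\lesssim M^{p-1}M_2+(M+|\rho|)^{p-1-\gamma}|\rho|^{1+\gamma}.
\]
By H\"older's inequality, the two terms on the right have $L^{1+m}$-norms $O((\int M^{p-1}M_2^2)^{1/2})$ and $O(\|\rho\|^{1+\gamma})$. So \eqref{exp eta} follows from \eqref{Theta}.

For \eqref{exp Z}, let $h=\rho+\sum_{j\ne i}\sigma_jU_j$. We have to bound the integral of $\mathcal E=|g-pU_i^{p-1}h|\,U_i$. We claim that
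\[
\mathcal E\lesssim(M+|\rho|)^{p-1}(M_2^2+\rho^2)+M_2^p(M+|\rho|).
\]
Where $U_i=M$, this follows from \eqref{taylor f}, since $|h|\lesssim M_2+|\rho|$. Elsewhere $U_i\le M_2$, and it follows from $|g|\lesssim(M+|\rho|)^{p-1}(M_2+|\rho|)$ and $|h|\lesssim M+|\rho|$.

Distinguishing between $|\rho|\le M$ and $|\rho|>M$, we conclude that $\mathcal E\lesssim\Theta+(M+|\rho|)^{p-1}\rho^2$. The integral of the right side is $O(\eps^{1+\delta}+\|\rho\|^2)$.
\end{proof}

Let $P_i$ be the orthogonal projection onto the span of $U_i$ and its first derivatives with respect to $\xi_i$. We split
\[
K=K'+K'',\qquad K'=\sum_iK_i(1-P_i),\qquad K''=\sum_iK_iP_i .
\]
Both parts are nonnegative.

\begin{lemma}\label{lemma gap}
If $\eps$ is small enough, then $\|K'\|\le\theta_1:=\frac{1+\theta_0}2<1$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop spectrum}, $K_i'=K_i(1-P_i)$ is compact and $0\le K_i'\le\theta_0$. For $i\ne j$ we may assume, after a M\"obius transformation, that $U_i=U$ and $K_j'=\mathcal RK_i'\mathcal R^{-1}$, where $\mathcal R$ is the dilation by $e^{d_{ij}}$. These dilations tend weakly to zero as $d_{ij}\to\infty$. By compactness, $\|K_i'K_j'\|=\|K_i'\mathcal RK_i'\|\to0$. Hence $(K')^2\le\theta_0K'+o(1)$ as $\eps\to0$, and so $\|K'\|^2\le\theta_0\|K'\|+o(1)$.
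\end{proof}

\begin{proof}[Proof of Proposition \ref{prop key}]
Note that $\eta-\rho=y-w$ has norm $r$. In particular $\|\rho\|\le\beta$.

\textit{Step 1. The remainder.} Let $Z=\mathrm dU_{\xi_i}[X]$ with $|X|=1$. Then $K_iZ=Z$, and $\la\eta,Z\ra=0$ because $\xi$ is critical. We apply \eqref{exp Z} to $Z$, and also to $U_i$, for which $K_iU_i=pU_i$. This gives
\begin{align}
\sigma_i\la y-w,Z\ra=-\sigma_i\la\rho,Z\ra&=-\nabla_{\xi_i}F\cdot X+O(\eps^{1+\delta}+\|\rho\|^2),\label{tangent}\\
b_i&=p\la\rho,U_i\ra+O(\eps+\|\rho\|^2).\label{amplitude}
\end{align}
Since also $b_i-\la\rho,U_i\ra=O(r)$ and $p>1$, it follows that
\begin{equation}\label{low modes}
\|K''\rho\|\lesssim\sum_i\|P_i\rho\|\lesssim\min\{r,|b|\}+\eps+\|\rho\|^2 .
\end{equation}
Now \eqref{exp eta} and Lemma \ref{lemma gap} yield
\[
\|\rho\|\le r+\|\eta\|\le\theta_1\|\rho\|+C\big(r+\eps^{\frac{1+\delta}2}+\|\rho\|^{1+\gamma}\big).
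\]
For small $\beta_1$ this proves \eqref{key rho}. Inserting it into \eqref{tangent}, we get $|\nabla F|\lesssim r+\eps^{1+\delta}$. With \eqref{force lower} this proves \eqref{key eps}.

\textit{Step 2. The energy.} Let $\mu=\eps^{\frac{1+\delta}2}+\|\rho\|^{1+\gamma}$. By \eqref{exp eta}, $\nabla J(S+t\rho)=t(1-K)\rho+O(\mu)$ for $0\le t\le1$. Therefore
\begin{align*}
J(w)&=J(S)+\tfrac12\la\rho,(1-K)\rho\ra+O(\mu\|\rho\|),\\
r^2&=\|(1-K)\rho\|^2+O(\mu\|\rho\|+\mu^2),
\end{align*}
and so
\[
I=J(S)+\tfrac12\big(\la\rho,K\rho\ra-\|K\rho\|^2\big)+O(\mu\|\rho\|+\mu^2).
\]
By \eqref{exp J} and \eqref{key rho}, this gives \eqref{key energy}.

For the lower bound we note that $\mu\|\rho\|+\mu^2\lesssim\eps+\beta^\delta\|\rho\|^2$. Moreover, by Young's inequality and Lemma \ref{lemma gap},
\[
\|K\rho\|^2\le\theta_1^{-1}\|K'\rho\|^2+C\|K''\rho\|^2\le\la\rho,K\rho\ra+C\|K''\rho\|^2 .
\]
So \eqref{key lower} follows from \eqref{low modes} and \eqref{key rho}.

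\textit{Step 3. The equations of motion.} Differentiating $\nabla\Delta_y(\xi)=0$ in time gives
\[
\nabla^2\Delta_y(\xi)[\xi',X]=\la y',\mathrm dS[X]\ra\qquad\text{for all }X\in T_\xi\Hy^k .
\]
As $y'=y-w$, the right side is given by \eqref{tangent}. With \eqref{hessian} and \eqref{key rho} we find
\[
\big(C_2+O(\eps+\|\eta\|)\big)\xi'=-\nabla F+O(r^2+\eps^{1+\delta}).
\]
In particular $|\xi'|\lesssim\eps+r^2$. Since $(\eps+\|\eta\|)(\eps+r^2)\lesssim r^2+\eps^{1+\delta}$, we obtain the first equation in \eqref{key ode}. Finally, by \eqref{amplitude},
\[
b_i'=\la\eta-\rho,U_i\ra+O(|\xi'|)=\Big(1-\frac1p\Big)b_i+O(r^2+\eps).\qedhere
\]
\end{proof}

\subsection{Auxiliary lemmas}

It remains to prove two lemmas used above. The first is a form of Wa\.zewski's principle.

\begin{lemma}\label{lemma shooting}
Let $\mathcal B\subset\R^n$ be a closed ball centered at the origin. Let $X(\zeta,\tau)\in\R^n$ be continuous on a relatively open set $\{0\le\tau<\tau^+(\zeta)\}\subset\mathcal B\times[0,\infty)$, where $\tau^+>0$. Let $\tau_\zeta$ be the first time at which $|X(\zeta,\cdot)|\ge1$, with $\tau_\zeta=\infty$ if there is none. Assume that
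\begin{enumerate}[(i)]
\item $\tau_\zeta=0$ and $X(\zeta,0)\cdot\zeta>0$ for $\zeta\in\partial\mathcal B$;
\item if $\tau_\zeta<\infty$, then $|X(\zeta,\tau)|>1$ for all $\tau>\tau_\zeta$ close to $\tau_\zeta$.
\end{enumerate}
Then $\tau_\zeta=\infty$ for some $\zeta\in\mathcal B$.
\end{lemma}

\begin{proof}
Suppose that $\tau_\zeta$ is always finite. It is lower semicontinuous by the continuity of $X$, and upper semicontinuous by (ii). So $\zeta\mapsto X(\zeta,\tau_\zeta)$ is a continuous vector field without zeros on $\mathcal B$ which points outward on $\partial\mathcal B$. This contradicts Brouwer's theorem.
\end{proof}

The second lemma converts closeness in energy into a uniform bound.

\begin{lemma}\label{lemma sup}
Given $L,h,t_*>0$, there is $c>0$ with the following property. If $u=f(v)$ solves \eqref{fde} with $v(0)\in H$ and $\|(v(0)-L)_+\|_{L^{p+1}}\le c$, then $v(t_*)\le L+h$ almost everywhere.
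\end{lemma}

\begin{proof}
We use De Giorgi's iteration. For $l\in[L,L+h]$ let
\[
Y_l(t)=\int_{\R^N}\int_0^{v(t,x)}p|z|^{p-1}(z-l)_+\diff z\diff x .
\]
This is a convex functional of $u$, with subgradient $(v-l)_+\in H$. By the chain rule,
\[
Y_l'=-\la v,(v-l)_+\ra\le-\|(v-l)_+\|^2 .
\]
For $s<1$ the inequality is read off from the expression of $\la\cdot,\cdot\ra$ as a double integral. If $l<l'\le L+h$, then $v\le\frac{l'}{l'-l}(v-l)$ on $\{v>l'\}$. Hence
\begin{equation}\label{levels}
Y_{l'}\lesssim(l'-l)^{1-p}\int(v-l)_+^{p+1}\lesssim(l'-l)^{1-p}\|(v-l)_+\|^{p+1}.
\end{equation}

For $n\ge1$ put $l_n=L+h(1-2^{-n})$, $t_n=t_*(1-2^{1-n})$ and $\mathsf Y_n=Y_{l_n}(t_n)$. At some time in $[t_n,t_{n+1}]$ we have $\|(v-l_n)_+\|^2\le2^n\mathsf Y_n/t_*$. Since $Y_{l_{n+1}}$ is non-increasing, \eqref{levels} gives $\mathsf Y_{n+1}\le C^n\mathsf Y_n^{(p+1)/2}$. Moreover $\mathsf Y_1\lesssim c^{p+1}$ by the first inequality in \eqref{levels}. As $p>1$, we have $\mathsf Y_n\to0$ if $c$ is small. Therefore $Y_{L+h}(t_*)=0$.
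\end{proof}

\end{document}
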